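\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\hz}{\hat{\bm z}}
\newcommand{\hy}{\hat{\bm y}}
\newcommand{\hL}{\hat{\bm L}}
\newcommand{\bs}{\bm s}
\newcommand{\be}{\bm e}
\newcommand{\bO}{\bm\Omega}
\newcommand{\cT}{{\cal T}}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}.--}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\title{A polylogarithmic representation of gravitational waves from precessing compact binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduced bases compress precessing inspiral waveforms well when the signals are short, but the
signals expected in future detectors are very long. We prove that an inspiral with $N$ cycles
and mass ratio $q$ can be represented, with pointwise relative error $\epsilon$, by
$O(\ln^5(qN/\epsilon))$ polynomial coefficients inserted into one explicit formula. The result
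concerns the orbit-averaged second post-Newtonian precession equations, with phasing and
amplitudes of any fixed order. It holds with a single constant on the whole seven-dimensional
parameter space, including equal masses, extremal spins, the up-down instability, nutational
resonances and transitional precession. The main idea is to use the number of completed nutation
cycles and the position within the current cycle as two independent variables. We also prove that
the phase-domain decomposition of Blackman, Szil\'agyi, Galley and Tiglio needs $N^{3/5}$ basis
functions at high accuracy, up to a logarithmic factor, however they are selected. The new
representation is therefore exponentially smaller for long signals.
\end{abstract}

\maketitle

Searches for compact binaries and measurements of their parameters rely on accurate waveforms
that are cheap to store and evaluate. A quasi-circular binary has seven intrinsic parameters, the
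mass ratio and two spin vectors. For generic spins the orbital plane precesses and nutates, at
rates that depend on the parameters and drift as the orbit shrinks.

Blackman, Szil\'agyi, Galley and Tiglio \cite{BSGT} found that the number of parameters is not a
serious obstacle to compression. They wrote the time, the co-precessing modes and the frame
quaternion as functions of the wave phase. In their numerical tests, $50$ basis waveforms
represented inspirals of $200$ cycles, with $q\le10$ and spin magnitudes up to $0.9$, to a
mismatch below $10^{-7}$. Next-generation detectors will follow binaries for orders of magnitude
more cycles and will need high accuracy \cite{Tiglio}. What matters then is how the size of a
representation grows with the number of cycles $N$ and with the inverse tolerance $1/\epsilon$.

In this paper we show that both dependences can be made polylogarithmic, uniformly over all
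mass ratios and spins (Theorem 1). We also show that no choice of basis achieves this for the
decomposition of Ref.~\cite{BSGT}, whose size must grow as a power of $N$ (Theorem 2). Both
results are proved for the continuum of parameters, within the post-Newtonian (PN) model stated
below. They are scaling laws. We do not compute the constants, and we do not claim a count below
$50$ at $N=200$.

\head{Beating the curse of duration}Later precessing surrogates reach merger, and they either
integrate the frame step by step \cite{Varma} or expand it in a linear basis \cite{Whittall}. The
general estimate for an analytic family with $p$ parameters gives an error $\exp(-cn^{1/p})$ with
$n$ basis functions, and it deteriorates as phase accumulates \cite{Tiglio}. For eccentric
binaries, using the radial phase as the independent variable greatly reduces the basis size
\cite{Radial}.

A second line of work uses the separation of time scales. The conservative 2PN precession problem
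is solvable by elliptic functions \cite{Racine,Kesden,Gerosa23}. Radiation reaction is then added
by precession averaging or multiple-scale analysis \cite{Kesden,MSA,Morras}. Near-identity
transformations play the same role for eccentric orbits \cite{Lynch}. These methods handle long
signals, but they are truncated at a fixed order in a ratio of time scales, so their error cannot
be prescribed. That ratio is also not uniformly small. The nutation period diverges at the
unstable up-down configuration \cite{UpDown}, and the frame passes through resonances
\cite{Zhao}. We know of no earlier representation with a proved polylogarithmic size on the full
parameter space.

We use geometric units with $m_1+m_2=1$ and consider the ranges
\begin{equation}
q=m_1/m_2\ge1,\qquad \|\bm\chi_{1,2}\|\le1,\qquad N\ge2\ \text{cycles}.
\label{specs}
\end{equation}
Let $\nu=m_1m_2$, $\bs_j=m_j\bm\chi_j$ and $a_j=|\bs_j|$. Let $\hL$ be the orbital normal,
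$v=1/u$ the PN velocity and $\varphi$ the orbital phase. Put
\[
\chi=\hL\cdot(\bs_1+\bs_2),\qquad k=\tfrac32(1-v\chi),\qquad k_j=k+\tfrac12m_j .
\]
The orbit-averaged equations \cite{Racine,Gerosa23} conserve $\chi,a_1,a_2$ and read
\begin{equation}
\begin{gathered}
\frac{d\bs_1}{dt}=m_2v^6\big(k_1u\hL+\tfrac12\bs_2\big)\times\bs_1\quad(\text{and }1\leftrightarrow2),
\qquad
\frac{d\hL}{dt}=v^6(k_1\bs_1+k_2\bs_2)\times\hL,\\
\frac{dv}{dt}=\frac{32}{5}\nu v^9F,\qquad \frac{d\varphi}{dt}=v^3 .
\end{gathered}
\label{pn}
\end{equation}
Here $(F-1)/v$ is any fixed polynomial in $v$, $v\ln v$, $m_1$, $\hL\cdot\bs_j$ and
$\bs_i\cdot\bs_j$. No precession average is taken. The inspiral ends at a fixed $v_f<1$, after
$\varphi$ has advanced by $\pi N$. We assume that $F$ has a positive lower bound for $v\le v_f$.

Let the unit quaternion $Q$ describe the minimally rotating frame \cite{Boyle}, with $Q=1$
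initially. We identify vectors with pure quaternions, so the co-orbital frame is
$R=Qe^{\varphi\hz/2}$. The inertial modes, up to a fixed $\ell$, are
\begin{equation}
h_{\ell m}=\nu v^2\sum_{m'}{\cal D}^{\ell}_{mm'}(R)\,H_{\ell m'} .
\label{modes}
\end{equation}
The ${\cal D}^\ell$ are Wigner matrices. The $H_{\ell m}$ are any fixed polynomials in $v$,
$v\ln v$, $m_1$ and the co-orbital spin components.

Throughout, $0<\epsilon\le1/2$ and
\[
\Lambda=\ln(qN/\epsilon).
\]
The letters $c$ and $C$ denote small and large positive constants. These, and the constants in
$O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $F$, $H_{\ell m}$ and $v_f$. By (\ref{pn}),
$u$, $1/\nu$ and the duration of the inspiral are at most $e^{C\Lambda}$. We call an error
{\it negligible} if it is at most $e^{-C_0\Lambda}$, where $C_0$ can be prescribed as large as we
like. Such errors stay negligible when summed over the inspiral. After $C_0$ we fix, in this
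order, large constants $C_1,C_2$, a degree $J=O(\Lambda)$ and a large constant $C_3$.

\head{Key ingredients}The construction has three ingredients: (1) a frame in which the two-spin
problem is a single scale-covariant oscillator; (2) polynomial interpolation in the number of
nutation cycles; and (3) the removal of one rapidly growing angle from the frame.

For the first ingredient, define a time $\tau$ by $d\tau=kv^6dt$ and write a prime for $d/d\tau$.
Let $U$ be the frame with $U=1$ initially and
\begin{equation}
U'=\tfrac12U\bO,\qquad
\bO=\frac{k_1\bs_1+k_2\bs_2}{k}+\Big(\frac{\nu u}{2k}+\frac{u-\chi}{2}\Big)\hz .
\label{frame}
\end{equation}
From now on spin components refer to this frame, whose $z$ axis is $\hL$. Then
$R=Ue^{\Phi\hz/2}$, and
\begin{equation}
\Phi'=\frac{u^3}{k}-\Omega_z,\qquad t'=\frac{u^6}{k},\qquad
\eta\equiv\frac{u'}{u}=-\frac{32\nu F}{5ku^2}.
\label{quad}
\end{equation}
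With $b=(m_1-m_2)u$, the spin equations become
$\bs_1'=[\tfrac12(\chi-b)\hz-\bs_2]\times\bs_1$ and
$\bs_2'=[\tfrac12(\chi+b)\hz-\bs_1]\times\bs_2$.
Write the in-plane parts of $\bs_1$ and $\bs_1+\bs_2$ as complex numbers $\zeta$ and $Z$. Put
$x=s_{1z}$ and $y=(b+\chi)/2$. Then
\begin{equation}
Z'=i(yZ-b\zeta)\equiv P,\qquad \zeta'=i(xZ-y\zeta),\qquad x'={\rm Im}(\bar\zeta Z).
\label{spin}
\end{equation}
Define
\[
r=|Z|^2,\qquad V=bx-y^2,\qquad \mu=V+\tfrac12r,\qquad D=\tfrac14(\chi^2-b^2).
\]
Differentiating, and using $b'=\eta b$ and $r'=-2bx'$, gives the exact system
\begin{equation}
Z'=P,\qquad P'=(\mu-\tfrac12r)Z+\eta\big(P-\tfrac i2\chi Z\big),\qquad
\mu'=\eta\big(\mu-\tfrac12r+D\big).
\label{osc}
\end{equation}
We call the motion with $\eta=0$ {\it frozen}. It is that of a particle in a ``champagne bottle''
potential \cite{Bates}. The same kind of singularity is known for coupled angular momenta
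\cite{SZ}. The energy $E=\frac12|P|^2-\frac12\mu r+\frac18r^2$ and the angular momentum
$I={\rm Im}(\bar ZP)$ obey
\begin{equation}
E'=\eta\big[2E-\tfrac12\chi I+\tfrac12(\mu-D)r\big],\qquad I'=\eta\big[I-\tfrac12\chi r\big].
\label{EI}
\end{equation}
The quantity $Y=r'=2{\rm Re}(\bar ZP)$ satisfies
\begin{equation}
Y^2=-r^3+4\mu r^2+8Er-4I^2=(r_+-r)(r-r_-)(r-r_0),
\label{cubic}
\end{equation}
a form of the nutation cubic of Refs.~\cite{MSA,Gerosa23}. The cubic is nonpositive at $0$ and
nonnegative at the actual value of $r$, and $r_0\le0\le r_-\le r\le r_+$. We call $G=r_--r_0$ the
{\it gap}. It vanishes on the separatrix, where the period is infinite.

The second ingredient exploits the fact that the map advancing the binary by one nutation cycle
is usually close to the identity. Extrapolating such a map is the idea of multirevolution
integrators \cite{Petzold}. The finite-difference bound below is the one used in the discrete
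averaging of Gelfreich and Vieiro \cite{GV}, a version of Neishtadt's theorem \cite{Neishtadt}.
We use the maximum norm on $\mathbb C^p$.

\stmt{Lemma 1}{\it Let $\Gamma$ and $f$ be holomorphic for $|\xi|<1$, with
$|\Gamma(\xi)-\xi|\le1/n_*$ and $|f|\le M$. Let $J\le n_*/50$. There is a polynomial $f_J$ of
degree $J$ such that $|f(\Gamma^n(0))-f_J(n)|\le4^{-J}M$ for all integers $0\le n\le n_*/50$, and
$|f_J(n)-f(0)|\le M/3$ for all complex $|n|\le n_*/50$.}

\step{Proof}Put $\Delta f=f\circ\Gamma-f$. Apply the Schwarz lemma to
$z\mapsto f(\xi+z[\Gamma(\xi)-\xi])$. It shows that $\Delta$ multiplies the supremum by at most
$2j/n_*$ if the radius is reduced by $1/j$. Hence $|\Delta^jf(0)|\le M(2j/n_*)^j$. Newton's
formula is
\begin{equation}
f(\Gamma^n(0))=\sum_{j\le n}\binom nj\Delta^jf(0),\qquad
\Big|\binom nj\Big|\le\Big[\frac{e(|n|+j)}{j}\Big]^j .
\label{newton}
\end{equation}
For $|n|,j\le n_*/50$ the $j$th term is at most $4^{-j}M$. Let $f_J$ be the sum of the terms with
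$j\le J$. $\square$

\medskip
The third ingredient treats the frame. When it turns much faster than the spins nutate, we use
superadiabatic iteration \cite{Berry}, which also underlies phase-function solvers for
oscillatory equations \cite{Phase}.

\stmt{Lemma 2}{\it Let $\bO$ be holomorphic within a distance $L$ of an interval of the inspiral,
with $|\bO_\perp|\lesssim1$, $|\Omega_z|\asymp u_0$ and $\min(u_0,u_0L)\ge C_1\Lambda$. Then
$U=U_*e^{\gamma\hz/2}B$ on the interval, up to a negligible error, with $U_*$ constant. The
functions $B=O(1)$ and $\gamma'=O(u_0)$ are holomorphic within a distance $L/2$. Their values at
$\tau$ depend holomorphically on $\bO$ and finitely many of its derivatives at $\tau$, and on
nothing else. A constant rotation of $\bO$ about $\hz$ conjugates $B$ and leaves $\gamma'$
unchanged.}

\step{Proof}A unit vector $\be$ is fixed in the inertial frame if $\be'+\bO\times\be=0$. With
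$e_z=(1-\be_\perp\cdot\be_\perp)^{1/2}$, this is equivalent to
\[
\be_\perp=\big(e_z\bO_\perp+\hz\times\be_\perp'\big)/\Omega_z .
\]
Iterate this equation $j$ times from $\be_\perp=0$, reducing the width of the domain by $L/(4j)$
each time. The first iterate is $O(1/u_0)$. By Cauchy's estimate, each step multiplies the
difference of successive iterates by $O(1/u_0+j/(u_0L))$. For $j=O(\Lambda)$ and $C_1$ large this
factor is at most $1/2$. All iterates therefore stay small, and the final residual is negligible.

The quaternion
\begin{equation}
B=(1-\hz\be)/\sqrt{2(1+e_z)}
\label{B}
\end{equation}
rotates $\be$ to $\hz$. The $z$ axis of the frame $UB^{-1}$ thus moves at a negligible rate. So
the angular velocity of that frame, $B\bO B^{-1}-2B'B^{-1}$, has a negligible in-plane part. Let
$\gamma'$ be its $z$ component. Every operation used is local and commutes with rotations about
$\hz$. $\square$

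\medskip
When the two rates are comparable there are resonances, and we use a discrete statement that
assumes no spectral gap.

\stmt{Lemma 3}{\it Let $1\le n_1\le e^{C\Lambda}$. Let $S(n)$ be a complexified unit quaternion,
holomorphic and bounded by $e^{C\Lambda}$ for $|n|<2n_1$, and real for real $n$. Let
$U_{n+1}=U_nS(n)$, with $U_0$ a real unit quaternion. The integers in $[0,n_1]$ split into
$O(\Lambda^2)$ intervals, on each of which $U_n=U_*e^{\gamma(n)\hz/2}B(n)$ up to a negligible
error, where $\gamma$ and $B$ are polynomials of degree $O(\Lambda)$.}

\step{Proof}Replace $S$ by its Taylor polynomial of degree $O(\Lambda)$, divided by its norm.
This changes $U_n$ negligibly. Let $z_i$ be the $O(\Lambda)$ zeros of those components of the
polynomial that do not vanish identically. At an integer $n_0$ define $\varrho$ by
\[
1/\varrho=C\Big(1/n_1+\sum_i|n_0-z_i|^{-1}\Big).
\]
On the disc $|n-n_0|\le\varrho$, every component of $S$ changes by only a small relative amount.
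Take the next $\max(1,\lfloor c\varrho\rfloor)$ integers as one interval, and repeat. Each
complete interval contributes at least a constant to
\[
\sum_{0\le n\le n_1}\Big[1/n_1+\sum_i\min(1,|n-z_i|^{-1})\Big]=O(\Lambda^2).
\]
This bounds the number of intervals. Intervals with one point are trivial. For the others, let
$g$ be the length of the vector part of $S(n_0)$.

Suppose first that $g\varrho\le C\Lambda$. On the disc $S=\pm1+O(g)$. A factor $(-1)^n$ is
absorbed by $\gamma=2\pi n$, so take the plus sign. Define ${\cal L}f(n)=S(n)f(n+1)-f(n)$. The
$j$th forward difference of $U_n$ is $U_n({\cal L}^j1)(n)$. Reducing the radius by $\varrho/j$ at
each application bounds it at $n_0$ by $[C(g+j/\varrho)]^j$, for $j\le c\varrho$. By
(\ref{newton}), the $j$th Newton term on the interval is at most $4^{-j}(1+g\varrho/j)^j$ if $c$
is small. This is at most $2^{-j}$ once $j\ge g\varrho$, so degree $O(\Lambda)$ suffices.

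Suppose now that $g\varrho>C\Lambda$. On the disc we can write $S=Ae^{\alpha\hz/2}A^{-1}$, with
$A$ and $\alpha$ holomorphic and bounded and $|\sin(\alpha/2)|\asymp g$. The frame $U_nA(n)$ has
the step $e^{\alpha\hz/2}K$, where $K=A(n)^{-1}A(n+1)=1+O(1/\varrho)$ on the half disc. Let
${\cal R}_\alpha$ and ${\cal K}$ be the corresponding rotation matrices. A unit vector $\be(n)$ in
this frame is inertially fixed if ${\cal R}_\alpha{\cal K}\be(n+1)=\be(n)$, that is, if
\[
\be_\perp(n)=({\cal R}_{-\alpha}-1)^{-1}
\big\{\be_\perp(n+1)-\be_\perp(n)+[({\cal K}-1)\be(n+1)]_\perp\big\}.
\]
The inverse acts in the plane and has norm $O(1/g)$. Iterate $j=O(\Lambda)$ times as in Lemma 2,
reducing the radius by $\varrho/(4j)$ each time. The first iterate is $O(1/(g\varrho))$, and the
contraction factor is $O(j/(g\varrho))\le1/2$. With $B$ from (\ref{B}), the quaternion
$B(n)e^{\alpha\hz/2}KB(n+1)^{-1}$ fixes $\hz$ up to a negligible error. To that accuracy it is a
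rotation about $\hz$ by a bounded holomorphic angle close to $\alpha$. Sum the Taylor polynomial
of this angle over $n$ to obtain $\gamma$. Then $U_n=U_*e^{\gamma\hz/2}BA^{-1}$ up to a negligible
error, and we replace $BA^{-1}$ by its Taylor polynomial. $\square$

\head{Method outline}We represent a waveform by a list of {\it panels}. A panel consists of an
integer $n_{\max}\ge0$, a constant quaternion $U_*$ and fourteen real polynomials,
\begin{equation}
h(t)\ \to\ \big(T,\,u,\,\Phi,\,\gamma,\,B,\,\bs_1,\,\bs_2\big)(n,\theta),\qquad
n\in\{0,\dots,n_{\max}\},\quad\theta\in[0,1].
\label{panel}
\end{equation}
Here $n$ counts nutation cycles, and $\theta$ runs through a fixed fraction of each cycle. The
panel gives the waveform at the time $T(n,\theta)$ through (\ref{modes}), with
\begin{equation}
R=U_*\,e^{\gamma\hz/2}\,B\,e^{\Phi\hz/2}
\label{decode}
\end{equation}
and co-orbital spins $e^{-\Phi\hz/2}\bs_je^{\Phi\hz/2}$. Evaluating it requires no differential
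equation and no quadrature.

Panels will come from two kinds of pieces of the inspiral. To define them we complexify the
equations, treating the real and imaginary parts of $Z,\zeta,P$ as independent variables. In $F$
we hold $a_1,a_2,\chi$ fixed and use $2\bs_1\cdot\bs_2=r+\chi^2-a_1^2-a_2^2$. A real state with
$|\bs_j|=a_j$ and $v\le v_f$ is {\it physical}. A complex state is {\it admissible} if its spins
and $\ln u$ lie within a small fixed distance of those of a physical state. On admissible states
$F$ and $k$ are holomorphic and have modulus $\asymp1$.

An {\it arc} of width $L$ is a $\tau$ interval of length at most $L/4$ such that the solution is
holomorphic and admissible within a distance $L$ of it.

A {\it run} of width $L$ is given by a holomorphic family of initial states $X(\xi)$, $|\xi|<1$,
with $X(0)$ on the inspiral, and by holomorphic functions $\cT$, $\Theta=O(\Lambda)$ and $\Gamma$.
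All are real for real $\xi$, and we require the following.
\begin{itemize}
\item[(a)] The solution from $X(\xi)$ is holomorphic and admissible within a distance $L$ of
$[0,\cT(0)]$. Also $\cT(0)\ge L$ and $|\cT(\xi)-\cT(0)|\le L/4$.
\item[(b)] At time $\cT(\xi)$ it equals $X(\Gamma(\xi))$ rotated about $\hz$ by $\Theta(\xi)$.
\item[(c)] $|\Gamma(\xi)-\xi|\le1/n_*$, with $100J\le n_*\le e^{C\Lambda}$.
\end{itemize}
A run covers up to $n_*/100$ cycles. After each cycle we turn $U$ about $\hz$ by $\Theta$ and
subtract $\Theta$ from $\Phi$. This leaves $R$ unchanged, and cycle $n$ then starts at $X(\xi_n)$
with $\xi_n=\Gamma^n(0)$.

Cut every cycle of a run into $j_*=\lceil C\cT(0)/L\rceil$ {\it slices},
$\tau=(j+\theta)\cT(\xi)/j_*$ with $0\le j<j_*$. On each slice, $u$ and the spins are holomorphic
for $|\xi|<1$ and $|\theta|\le2$. So are the integrals of (\ref{quad}) from the start of the
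cycle. All are bounded by $e^{C\Lambda}$. Lemma 1 in $n$ and Taylor expansion in $\theta$ make
them polynomials of degree $J$ with negligible error. The increments of $t$ and $\Phi$ over a full
cycle are polynomials in $n$ for the same reason, and so are their sums over earlier cycles.

Each slice thus supplies every entry of a panel except $U_*$, $\gamma$ and $B$. An arc does the
same, with $n_{\max}=0$. It remains to cover an arbitrary inspiral by few arcs and slices, and to
supply the frame.

\head{Results for precessing binary inspirals}Our main result is the following.

\stmt{Theorem 1}{\it Every inspiral in the range (\ref{specs}) has a representation by
$O(\Lambda^3)$ panels of degree $O(\Lambda)$ in each variable, and hence by
\[
O\big(\ln^5(qN/\epsilon)\big)
\]
real numbers, with the following properties. Every time $t$ of the inspiral is within $\epsilon$
of some value $T(n,\theta)$. Whenever $|T(n,\theta)-t|\le\epsilon$, the modes given by the panel
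differ from $h_{\ell m}(t)$ by at most $C\epsilon\,\nu v(t)^2$.}

\medskip
The error is pointwise and is measured in the inertial frame, with no optimization over time or
phase shifts. The proof has five steps.

\step{Step 1: Large mass ratios and the last cycles}A physical state has $x\le\chi+m_2$. For
$b\ge1$ this gives
\[
-V\ge\tfrac14(b-\chi)^2-m_2b\ge\tfrac14(b-1)^2-m_2b .
\]
Since $u\ge1/v_f>1$, there is a constant $q_0$ such that
\begin{equation}
-V\gtrsim u^2\quad\text{on all physical states if }q>q_0 .
\label{largeq}
\end{equation}
If $q\le q_0$, we treat the part $u\le C_2\Lambda$ directly. It lasts $O(\Lambda^2)$ in $\tau$,
and the right-hand sides of (\ref{spin}) are $O(\Lambda)$. It is therefore covered by
$O(\Lambda^3)$ arcs of width $c/(C_2\Lambda)$. In Steps 2--4, either $q>q_0$ or $u\ge C_2\Lambda$.

\step{Step 2: Blocks}At a point of the inspiral, with $u=u_0$, define
\begin{equation}
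\omega=\max\big\{|Z|,|P|^{1/2},|V|^{1/2},|\eta|\big\},\qquad
\frac1\rho=1+\frac{|\chi|}{\omega}+\frac{|D|}{\omega^2},\qquad
\kappa=\frac{|\eta|}{\rho\omega}.
\label{scales}
\end{equation}
Here $\omega\lesssim1+b$, and all three numbers lie between $e^{-C\Lambda}$ and $e^{C\Lambda}$.
Write $u=u_0e^{\rho\sigma}$. The {\it block} starting at this point is $-\sigma_0\le\sigma\le0$,
where $\sigma_0$ is a small constant. The next block starts where this one ends.

We claim that there are $O(\Lambda)$ blocks. From $bx=V+y^2$ and $b\zeta=yZ+iP$ we have
\[
a_1^2b^2=(V+y^2)^2+|yZ+iP|^2,\qquad\text{so}\qquad
|a_1^2b^2-y^4|\le4\omega^2y^2+3\omega^4 .
\]
The factor $a_1b+y^2$ is at least $y^2$ and at least $|a_1b-y^2|$. It follows that
\[
7\omega^2\ge|y^2-a_1b|=\tfrac14|b-b_+||b-b_-| ,
\]
where $b_\pm$ are the roots of $(b+\chi)^2=4a_1b$. They may be complex, and they are constant along
the inspiral. Since $b_+b_-=\chi^2$,
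\[
4D=(b_+-b)(b_--b)+b(b_+-b)+b(b_--b).
\]
Together with $|\chi|\le b+2|D|^{1/2}$, this yields
\[
1/\rho\lesssim1+b/|b-b_+|+b/|b-b_-| .
\]
A block lowers $\ln b$ by $\sigma_0\rho$, and $\rho\ge e^{-C\Lambda}$. So a bounded number of
blocks suffices to cross each dyadic range of $b$, or of the distance from $b$ to
${\rm Re}\,b_\pm$. Only $O(\Lambda)$ such ranges need be distinguished. If $q=1$, then $b=0$ and
$\omega\ge|\chi|/2$, so $\rho\gtrsim1$. This proves the claim.

On each block we need coordinates with bounded equations. We use the time $\omega\tau$, in which
$\sigma$ decreases at a rate $\asymp\kappa$. From $b^2=\chi^2-4D$ we get $\rho b\lesssim\omega$.
Hence $y/\omega$ and $\rho D/\omega^2$ change by $O(|\sigma|)$ for complex $|\sigma|\le1$. Note
also that $y^2\le b+\omega^2$ at the start of the block.

If $\omega^2\lesssim b$, then $y^2\lesssim b$, so $b,|y|,\omega\lesssim1$. We use
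$(Z/\omega,P/\omega^2,\mu/\omega^2,\sigma)$ and (\ref{osc}). The spins are recovered from
$x=(V+y^2)/b$ and $\zeta=(yZ+iP)/b$.

If $\omega^2>b$, we use $(Z/\omega_1,\zeta,x,\sigma)$ and (\ref{spin}), with
$\omega_1=\min(1,\omega)$. The coefficients are $y/\omega$, $\omega_1/\omega$ and
$b/(\omega\omega_1)$. They are bounded, the last because $b\le2|y|+1$ when $\omega>1$.

In either chart the spins and $(Z/\omega,P/\omega^2,\mu/\omega^2)$ are holomorphic functions of
the coordinates with bounded derivatives. Within a fixed distance of bounded physical states, the
vector field is a bounded holomorphic frozen field plus a holomorphic term $O(\kappa)$.

In the rest of this step and in Steps 3 and 4 we use units with $\omega=1$, unless we say
otherwise. Equations (\ref{osc})--(\ref{cubic}) keep their form, and $\eta$, $\eta\chi$ and
$\eta D$ are $O(\kappa)$. Bounds on $(E,I,\mu)$ imply bounds on $(Z,P)$, because $r\le r_+$. By
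(\ref{osc}) and (\ref{EI}), the solution therefore stays bounded on the block, and $(E,I,\mu)$
change by $O(\sigma_0)$.

A block lasts $O(1/\kappa)$. If $\kappa\ge1/(C_3\Lambda)$, it is covered by $O(\Lambda)$ arcs of
width $c/\max(1,\kappa)$. For the remaining blocks, fix a small constant $G_0$. Call the block
{\it regular} if $G\ge G_0$ at its start, and {\it critical} otherwise. We choose $\sigma_0$ after
$G_0$, so small that $G$ varies by less than $G_0/2$ on a block.

\step{Step 3: Regular blocks}Introduce an angle $\vartheta$ by
\begin{equation}
r=r_-+(r_+-r_-)\sin^2\vartheta,\qquad
Y=(r_+-r_-)\sin\vartheta\cos\vartheta\,\sqrt W,\qquad W=r-r_0 .
\label{angle}
\end{equation}
The frozen motion has $\vartheta'=\sqrt W/2$ and $(\arg Z)'=I/r$. After a time $\cT$ it returns to
its initial state rotated by $\Theta$, where
\[
\cT=\int_{-\pi/2}^{\pi/2}\frac{2\,d\vartheta}{\sqrt W},\qquad
\Theta=\int_{-\pi/2}^{\pi/2}\frac{2I\,d\vartheta}{r\sqrt W}.
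\]
When $G>0$ the root $r_0$ is simple, and both integrals are symmetric in $r_\pm$. So $\cT$ is
holomorphic in $(E,I,\mu)$, even where $r_+=r_-$. The same holds for $\Theta$ if $r_->0$. If
$r_-=0$, then $r_0<0$. Near such a point we use $r_0r_-r_+=-4I^2$ to write
\[
\Theta=\pi+\int_{-\pi/2}^{\pi/2}\frac{2I}{r}
\Big(\frac1{\sqrt{r-r_0}}-\frac1{\sqrt{-r_0}}\Big)d\vartheta\pmod{2\pi},
\]
where the singularity at $r=0$ is removable. By compactness, $\cT$ and a branch of $\Theta$ are
holomorphic and bounded on a ball of fixed radius about each point of a regular block, and
$\cT\asymp1$. The return property extends by continuity to degenerate orbits, and to $b=0$ in the
second chart. It extends to complex states by analytic continuation.

At any point $X_0$ of the block put $X(\xi)=X_0+c\xi$, in the chart of Step 2. Define $\Gamma$ by
following the true equations for the frozen period $\cT$ and rotating back by $\Theta$. The frozen
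orbit of $X_0$ is physical and bounded. Gronwall's inequality therefore gives (a)--(c), with
$L\asymp1$ and $n_*\asymp1/\kappa$. The block contains $O(1/\kappa)$ cycles. It is thus covered by
$O(1)$ runs with $O(1)$ slices each, and by $O(1)$ arcs for the last incomplete cycle.

\step{Step 4: Critical blocks}Here $r_0$ and $r_-$ are small, so $E$ and $I$ are small and $r_+$
is close to $4\mu$. Since $\kappa<1$, one of $|Z|,|P|,|V|$ equals $1$ at the start. This forces
$\mu\asymp1$.

The frozen orbit consists of physical states and approaches $r=r_-$, where $V\asymp1$. In the
original units this says $bx-y^2\gtrsim\omega^2$. Hence $\omega^2\lesssim b$, and the first chart
applies. With (\ref{largeq}) we conclude that
\begin{equation}
q\le q_0\quad\text{and}\quad\omega\lesssim1\quad\text{on critical blocks (original units)}.
\label{crit}
\end{equation}
The root $r_+$ is simple, and
\begin{equation}
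r_0r_-=-\frac{4I^2}{r_+},\qquad r_0+r_-=-\frac{8E}{r_+}+\frac{4I^2}{r_+^2}.
\label{roots}
\end{equation}
Thus $G\asymp d\equiv(E^2+I^2)^{1/2}$.

Let $\mu_0$ be the initial value of $\mu$. The solution alternates between {\it passages}, where
$r\le\mu_0$, and excursions, where $r>\mu_0$. An excursion is close to the frozen separatrix
$r=4\mu\,{\rm sech}^2(\sqrt\mu\,\tau)$. It lasts a time $\asymp1$ and has one {\it peak}, at which
$r=r_+$. We prove three facts.

\smallskip
(i) {\it At the $n$th peak, $d\gtrsim\kappa(|n-n_0|-1)$ for some $n_0$.}

By (\ref{EI}), $d(E,I)/d\sigma={\cal A}(E,I)+r\bm w$. Here ${\cal A}$ is a bounded constant
matrix and $\bm w=\frac12\rho(\mu-D,-\chi)$. We have
\[
|\mu-D|+|\chi|\gtrsim1+|\chi|+|D| .
\]
This is clear if $\chi^2\ge\mu$. Otherwise it follows from $D\le\chi^2/4\le\mu/4$. So the initial
vector $\bm w_0$ has length $\asymp1$, and $\bm w=\bm w_0+O(\sigma_0)$. The function
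$\Xi=-\bm w_0\cdot e^{-{\cal A}\sigma}(E,I)$ then satisfies $\Xi'\asymp\kappa r$ and
$|\Xi|\lesssim d$. It increases by at least $c\kappa$ between peaks, which proves (i).

\smallskip
(ii) {\it Any passage, however long, is represented by $O(\Lambda)$ arcs.}

During a passage $V\gtrsim1$, so
\[
Y'=2|P|^2+2Vr+\eta Y\gtrsim r+|P|^2\ge|Y| .
\]
Fix a negligible number $\epsilon_1=e^{-C\Lambda}$. The set $|Y|\le\epsilon_1$ is an interval. The
rest of the passage lasts $O(\Lambda)$ and is covered by arcs of width $c$. If the interval is
shorter than $1$, we cover it in the same way.

Otherwise, note that $r+|P|^2$ has integral $O(\epsilon_1)$ over the interval, and that its
derivative is bounded by a constant times itself. So $r+|P|^2=O(\epsilon_1)$ there. Replace the
solution on this interval by the solution of (\ref{osc}) with $Z=P=0$ and the same initial
$(\mu,\sigma)$. The equations for $(\mu,\sigma)$ have Lipschitz constant $O(\kappa)$ and run for a
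time $O(1/\kappa)$. These variables therefore change by $O(\epsilon_1)$, and the spins by
$O(\epsilon_1^{1/2})$. The changes in $t$, $\Phi$ and $U$ are negligible, since (\ref{frame})
preserves norms. The replacement has a vector field $O(\kappa)$, so $O(1)$ arcs of width
$c/\kappa$ cover it.

\smallskip
(iii) {\it A peak with $d\ge C_3\Lambda\kappa$ starts a run with $L\asymp1$, $n_*\asymp d/\kappa$
and $\cT(0)=O(\Lambda)$.}

Now $d$ denotes the value at that peak. Consider the complex polydisc centered there, with radius
$cd$ in $E,I$ and radius $c\sqrt d$ in $\mu,\sigma$. By (\ref{roots}), $G^2$ changes by $O(cd^2)$
on it. So the three roots are holomorphic, with bounded first derivatives. The roots $r_0,r_-$
change by $O(cd)$, and $r_+$ by $O(c\sqrt d)$. For real $|\vartheta|\le\pi/2$ put
\[
w=d+\vartheta^2,\qquad\lambda=d/w+\sqrt d .
\]
Then
\begin{equation}
\int\sqrt w\,d\vartheta\lesssim1,\qquad
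\int\frac{d\vartheta}{\sqrt w}\asymp\ln\frac1d,\qquad
\int\frac{\lambda\,d\vartheta}{\sqrt w}\lesssim1 .
\label{ints}
\end{equation}
By (\ref{angle}), the quantities $r$, $W$, $Y$, $I$ and $|P|^2=2E+\mu r-r^2/4$ are $O(w)$. At fixed
$\vartheta$ they vary by $O(c\lambda w)$ over the polydisc. Moreover $|W|\asymp w$.

Solve (\ref{angle}) for $\cos2\vartheta$ and $\sin2\vartheta$ and differentiate. The roots move at
rates $O(\kappa)$, and the only term in $r'$ or $Y'$ that is absent from the frozen motion is
$\eta Y$. The extra terms in the two derivatives are therefore $O(\kappa)$ and
$O(\kappa|\sin2\vartheta|/w)$. Since $|\sin2\vartheta|\lesssim\sqrt w$,
\begin{equation}
\vartheta'=\tfrac12\sqrt W\,\big[1+O(\kappa/w)\big].
\label{thetadot}
\end{equation}
For large $C_3$, the correction $\kappa/w\le(\kappa/d)\lambda$ is smaller than $c\lambda$.

Use $\vartheta$ as the independent variable, from $-\pi/2$ to $\pi/2$. We have
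$E',I'=O(\kappa w)$ and $\mu',\sigma'=O(\kappa)$. By (\ref{ints}), in one cycle $E,I$ move by
$O(\kappa)$ and $\mu,\sigma$ move by $O(\kappa\ln(1/d))$. In units of the radii both displacements
are $O(\kappa/d)$. Solutions starting in the half polydisc thus stay in the polydisc. Rescale the
half polydisc to $|\xi|<1$. The return map $\Gamma$ is holomorphic and satisfies (c) with
$n_*\asymp d/\kappa$.

To recover $(Z,P)$ we need a phase, and $\arg Z$ is unsuitable because $Z$ may vanish. Use
$\psi=\arg f$ instead, where $f=Z\pm iP$. Choose the sign so that the last term of
$|f|^2=r+|P|^2\mp2I$ is nonnegative at the center of the polydisc. At the center,
$r\gtrsim\vartheta^2$ and $r+|P|^2\gtrsim|E|+|I|\ge d$. Hence $|f|^2$ has modulus $\asymp w$ on the
whole polydisc, and its relative variation is $O(c\lambda)$.

By (\ref{osc}), ${\rm Im}(\bar ff')$ is a linear combination of $r,|P|^2,Y,I$. Its coefficients
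are bounded and vary by $O(c\lambda)$. So $\psi'={\rm Im}(\bar ff')/|f|^2$ is bounded and varies by
$O(c\lambda)$. Let $X(\xi)$ have $\vartheta=-\pi/2$ and the same $\psi$ as the peak. By
(\ref{ints}) and (\ref{thetadot}), $\tau(\vartheta)$ and $\psi(\vartheta)$ are $O(\Lambda)$. They
differ from their real values at $\xi=0$ by $O(c)$. The variables
\[
(Z,P)=(\bar fZ,\bar fP)\,e^{i\psi}/|f|
\]
also differ from their real values by $O(c)$.

These formulas solve (\ref{osc}) for real $\xi$, and hence for all $\xi$. So the complex solution
is $O(c)$-close to the real one along a time path that is $O(c)$-close to the real interval. The
bounded vector field extends it by a fixed distance from that path. For small $c$ this gives (a).
Property (b) holds with $\cT$ and $\Theta$ equal to the increments of $\tau$ and $\psi$. This
proves (iii).

\smallskip
Now go through the $O(1/\kappa)$ peaks in order. At a peak with $d\ge C_3\Lambda\kappa$, start a
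run, stopping it early if the last peak of the block is reached. By (i), a complete run advances
$n$ by a fixed fraction of $|n-n_0|$. There are therefore $O(\Lambda)$ runs, with $O(\Lambda)$
slices each. At any other peak, cover one cycle by $O(\Lambda)$ arcs, using (ii). By (i) there are
$O(\Lambda)$ such peaks. The two ends of the block, or the whole block if it has no peak, are
covered in the same way. A critical block thus needs $O(\Lambda^2)$ arcs and slices.

\step{Step 5: The frame}We return to the original units. Steps 1--4 give $O(\Lambda^3)$ arcs and
slices, and only $O(\Lambda)$ of the slices belong to regular runs.

Consider first an arc or run with $uL\ge C_1\Lambda$. This cannot happen in Step 1. It cannot
happen for $q>q_0$ either, since there $\omega\gtrsim u$ by (\ref{largeq}). So
$u\gtrsim C_2\Lambda$, and (\ref{frame}) gives $|\Omega_z|\asymp u$ and $|\bO_\perp|\lesssim1$.
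Lemma 2 applies. Its locality and covariance show that consecutive cycles of a run share the same
$U_*$, provided we add $\Theta$ to $\gamma$ after each cycle. Then $B$ becomes a polynomial in
$(n,\theta)$ in the same way as the spins, and $\gamma$ in the same way as $\Phi$. By
(\ref{crit}), this case includes all critical runs once $C_2$ is large.

Now let $uL<C_1\Lambda$. Since $|\bO|\lesssim u$, Gronwall's inequality bounds the propagator
$\Psi$ of (\ref{frame}) by $e^{C\Lambda}$ on the complex domain of an arc, or of one regular cycle.
On an arc, take $\gamma=0$ and let $B$ be the Taylor polynomial of $\Psi$. On a regular run, the
frames at the starts of the cycles obey
\[
U_{n+1}=U_n\,\Psi\big(\xi_n,\cT(\xi_n)\big)\,e^{\Theta(\xi_n)\hz/2}.
\]
By Lemma 1 we may replace $\xi_n$, with negligible error, by a polynomial bounded by $1/3$ for
complex $|n|\le n_*/50$. Lemma 3 then splits the run into $O(\Lambda^2)$ intervals. Within a cycle
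$U=U_n\Psi$, and on each slice $\Psi$ is a polynomial in $(n,\theta)$ up to a negligible error. We
absorb it into $B$. The regular runs thus give $O(\Lambda^3)$ panels.

We now have $O(\Lambda^3)$ panels in total. Each point $(n,\theta)$ reproduces $t$, $u$, $R$ and
the co-orbital spins at some instant of the inspiral with negligible error, and every instant
occurs. The modes (\ref{modes}) are Lipschitz in these data, and
$|dh_{\ell m}/dt|\lesssim\nu v^2$. This proves Theorem 1. $\square$

\medskip
No information is hidden in long expansions of the coefficients. Each polynomial constructed above
is bounded by $e^{C\Lambda}$ for complex $|n|\le n_{\max}$ and $|\theta|\le1$. With $n$ scaled to
the unit interval, its coefficients need only $O(\Lambda)$ digits.

The theorem can also be read in the language of selected waveforms. Fix $N$, $\epsilon$ and an
upper bound on $q$, and pad all panel lists to a common format. They then lie in one vector space
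of dimension $O(\Lambda^5)$. So there are $O(\Lambda^5)$ binaries whose data span the data of all
the others. As in Ref.~\cite{BSGT}, the data combine linearly and the waveform is reassembled from
them nonlinearly.

\head{From panels to linear bases}We now compare with the decomposition of Ref.~\cite{BSGT}, in
which $t$, $Q$ and the modes in the minimally rotating frame are expanded as functions of phase.
We use the orbital phase, and keep the ranges $q\le10$ and $\|\bm\chi_{1,2}\|\le0.9$ of that work.
Let ${\cal N}(N,\epsilon)$ be the smallest dimension for which each of these components has a
linear space approximating it, for all parameters, with root-mean-square error at most $\epsilon$.

\stmt{Theorem 2}{\it We have ${\cal N}\lesssim N^{3/5}\ln(N/\epsilon)$. For all sufficiently
large $N$,
\[
{\cal N}\gtrsim N^{1/5}\quad\text{if }\epsilon\le c,\qquad\qquad
{\cal N}\gtrsim N^{3/5}\quad\text{if }\epsilon\le cN^{-1/5}.
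\]}

\step{Proof}With $\varphi$ as the independent variable, $Q$, the spins and $\ln u$ change at rates
$O(u^{-2})$. They are therefore holomorphic on discs of radius $cu^2$, and so is $t$. If
$\varphi_f$ is the final phase, $u\asymp(1+\varphi_f-\varphi)^{1/5}$ for all parameters. A single
partition into $O(N^{3/5})$ intervals, with polynomials of degree $O(\ln(N/\epsilon))$ on each,
thus serves for all binaries. The modes are finite sums of such holomorphic functions times
factors $e^{im\varphi}$. This proves the upper bound.

For the lower bounds take $\bs_2=0$ and, initially, $\bs_1=a\hat{\bm x}$, with $m_1\in[0.6,0.7]$
and $a\in[0.3,0.4]$. In the minimally rotating frame the spin turns about $\hz$ by an angle
$\alpha$, with $d\alpha/d\varphi=k_1m_2u^{-2}$. The frame $Qe^{\alpha\hz/2}$ has angular velocity
$k_1u^{-3}(m_2u\hz+a\hat{\bm x})$ per unit phase. Let $A$ be the integral of its length, and let
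$\tan\beta=a/(m_2u)$.

Work on the first half of the signal, where $u\asymp N^{1/5}$. The quaternion
$\tilde Q=Qe^{\alpha\hz/2}e^{\beta\hy/2}e^{-A\hz/2}$ obeys
$d\tilde Q=\frac12\tilde Qe^{A\hz}\hy\,d\beta$. The ratio $d\beta/dA$ and its total variation are
$O(u^{-4})$. One integration by parts shows that $\tilde Q$ is constant up to $O(u^{-4})$. Write
$Q=Q_1+Q_2\hy$, identify $\hz$ with $i$, and put $\psi_\pm=(A\pm\alpha)/2$. With $\beta_0$ the
initial value of $\beta$,
\begin{equation}
Q_1=e^{i\psi_-}+O(u^{-2}),\qquad
Q_2=\tfrac12\big(\beta_0e^{-i\psi_-}-\beta e^{i\psi_+}\big)+O(u^{-3}).
\label{Q12}
\end{equation}

Put $s=(\varphi_f-\varphi)/(\pi N)\in[\frac12,1]$. Integrating
$d\varphi/du=-5u^4/(32\nu F)$ gives $u=(32\pi\nu Ns)^{1/5}[1+o(1)]$. This relation may be
differentiated in $s$ and in the parameters. Up to constant factors and relative errors $o(1)$,
\[
\partial_s\psi_+\propto N^{3/5}(3+m_1)\,m_2^{3/5}m_1^{-2/5}s^{-2/5},\qquad
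\partial_s\psi_-\propto N^{1/5}a^2s^{-4/5}\quad(m_1\text{ fixed}).
\]
For $\psi_+$ vary $p=m_1$ and set $M=N^{3/5}$. For $\psi_-$ vary $p=a$ and set $M=N^{1/5}$. The
logarithmic derivative of the mass factor in $\psi_+$ is $1/(3+m_1)-3/(5m_2)-2/(5m_1)<0$. So in
both cases $|\partial_p\partial_s\psi_\pm|\asymp M$ and
$|\partial_p\partial_s^2\psi_\pm|\lesssim M$.

Choose $n\asymp M$ values of $p$ with spacing $C/M$. Let $f_j$ be the corresponding normalized
functions $e^{i\psi_-}$ or $\beta e^{i\psi_+}$. Integration by parts gives
$|\langle f_i,f_j\rangle|\le1/(2|i-j|)$ for $i\ne j$, if $C$ is large. The Gram matrix then has
squared Hilbert--Schmidt norm at most $2n$. For any orthogonal projector $\Pi$ of rank $n'$, the
Cauchy--Schwarz inequality gives
\[
\sum_j\|\Pi f_j\|^2\le\sqrt{2nn'} .
\]
A space that captures half of the squared norm of every $f_j$ thus has dimension at least $n/8$.

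Applied to $Q_1$, this proves the first lower bound. For the second, take a space that
approximates $Q_2$ within $cN^{-1/5}$. Adjoin the step functions on $CN^{1/5}$ equal intervals,
which approximate $e^{-i\psi_-}$ to any fixed accuracy. Since $\beta\asymp N^{-1/5}$, (\ref{Q12})
shows that the enlarged space approximates $\beta e^{i\psi_+}$ with small relative error. Hence
${\cal N}+O(N^{1/5})\gtrsim N^{3/5}$. $\square$

\medskip
At fixed $N$, the upper bound shows that the best linear error decays geometrically with the basis
size. This is faster than the power law observed in Ref.~\cite{BSGT} and than the general estimate
$\exp(-cn^{1/7})$. The lower bounds show that the small basis found there is a feature of short
signals. At $\epsilon=1/N$, for example, every linear basis for that decomposition has at least
$cN^{3/5}$ elements, while Theorem 1 uses $O(\ln^5N)$ numbers.

\head{Outlook}Within the model (\ref{pn}), the length of a precessing inspiral costs only powers
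of a logarithm, and no part of the parameter space has to be excluded. The separatrix is
affordable because a monotone quantity limits the number of cycles spent near it. Resonances are
affordable because they are confined to the neighborhoods of the zeros of a few polynomials of low
degree. We have no reason to think that the exponent $5$ is optimal.

Three limitations remain. First, the proof uses the orbit-averaged 2PN precession equations. It
does not cover the higher-order precession terms of the 3.5PN model in Ref.~\cite{BSGT}, nor
eccentricity, merger or ringdown. Second, the signal length beyond which panels are smaller than
a linear basis has to be found numerically. Third, the partition into panels changes
discontinuously with the parameters, so a predictive surrogate needs a further step. One route is
suggested by (\ref{newton}), whose coefficients involve only the first $O(\Lambda)$ cycles of each
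run. It may be practical to compute the panels of each binary directly from these few cycles,
with no fit across parameter space.

\end{document}
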